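\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\di}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathbf m}
\newcommand{\zz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[A short proof of energy conservation]{A short proof of energy conservation for inhomogeneous incompressible and compressible Euler equations with vacuum}
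\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Nguyen and Tang gave Onsager-type criteria for energy conservation in variable-density Euler flows with vacuum, on a torus and in bounded domains. We give a short, self-contained proof of their four theorems under slightly weaker hypotheses. In the incompressible case the main point is that the divergence of the density-weighted average of the velocity tends to zero strongly in $L^3$ away from vacuum. This controls both the pressure and the errors made by cutting off the vacuum, and leaves a single remainder, which is bounded pointwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

Throughout, $d\ge2$, $T>0$, the set $\Omega$ is the torus $\T^d$ or a bounded $C^2$ domain in $\R^d$, and $Q_T=\Omega\times(0,T)$. A fluid with density $\vr\ge0$, velocity $\uu$ and pressure $P$ is governed in $Q_T$ by the \emph{inhomogeneous incompressible Euler equations}
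\begin{equation}\label{E}\tag{E}
\pa_t\vr+\di(\vr\uu)=0,\qquad \pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na P=0,\qquad \di\uu=0,
\end{equation}
or, given a pressure law $p$, by the \emph{compressible Euler equations}
\begin{equation}\label{Ec}\tag{Ec}
\pa_t\vr+\di(\vr\uu)=0,\qquad \pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na P=0,\qquad P=p(\vr).
\end{equation}

For constant density, Onsager \cite{Ons} predicted that $1/3$ of a derivative is the threshold for energy conservation. Conservation above this threshold was proved in \cite{CET} and refined in \cite{CCFS}, and its failure below the threshold was proved in \cite{Ise}.

For variable density, Leslie and Shvydkoy \cite{LS} obtained a criterion that needs only spatial regularity but excludes vacuum. Criteria that allow vacuum, under Besov regularity in time or Sobolev regularity of the density, appear in \cite{FGSW,CY,ADSW}. Solutions of bounded variation are studied in \cite{IV,Inv}. Nguyen, Nguyen and Tang \cite{NNT} treated densities that are H\"older continuous in space, with time regularity assumed only near vacuum. They test the momentum equation with $\chi(\vr^\eps)\ww$, where $\chi$ is a cut-off and $\ww=(\vr\uu)^\eps/\vr^\eps$ is the density-weighted, or Favre, average of the velocity. For \eqref{E} on the torus the result is split into about a dozen terms, which are handled by commutator and product estimates in Besov spaces. Boundaries and compressibility each require a further decomposition.

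We keep this test function and dispense with the decompositions. The mollified density satisfies the continuity equation with velocity $\ww$ exactly, so the derivative of the cut-off along $\ww$ is a multiple of $\di\ww$. So is the pressure term in the energy balance. The first observation is that, for \eqref{E}, $\di\ww\to0$ \emph{strongly in $L^3$} away from vacuum. The second is that, when the velocity is centred at $\ww$, each quantity to be estimated is a single integral of increments and can be bounded pointwise. The proof then consists of one identity and one remainder estimate. The same computation, with small additions, covers bounded domains and \eqref{Ec}.

Several ingredients are known. The vacuum cut-off is from \cite{NNT}. The energy balance \eqref{favre} for the Favre average is standard, see \cite{Alu,LS,DE}, and the compressible form used in Section \ref{sec:c} can be found, without vacuum, in \cite{Inv}. Estimating the flux by increments goes back to \cite{CET}, and the cancellation in $\di\ww$ is of the kind used in the commutator lemma of DiPerna and Lions \cite{DL}. At the boundary we pass from a local balance to a global one as in \cite{BTW}. No result of these papers is used as a black box.

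\begin{definition}
A \emph{weak solution} of \eqref{E} or \eqref{Ec} with data $(\vr_0,\uu_0)$ consists of
\[
0\le\vr\in L^\infty(Q_T),\qquad \uu\in L^3(Q_T),\qquad P\in L^{3/2}(Q_T)
\]
satisfying the equations in $\mathcal D'(Q_T)$, such that $\vr(t)\to\vr_0$ and $(\vr\uu)(t)\to\vr_0\uu_0$ in $\mathcal D'(\Omega)$ as $t\to0$.
\end{definition}

This integrability holds under the hypotheses of each theorem in \cite{NNT}. As there, we use the seminorms
\[
\|f\|_{\V^{\beta,q}_\delta(K)}=\sup_{0<|h|<\delta}|h|^{-\beta}\|f(\cdot+h)-f\|_{L^q(K)}.
\]

Statements about individual times refer to the representatives of $\vr$ and $\mm=\vr\uu$ in $C([0,T];\mathcal D'(\Omega))$. We say that a time $t$ has \emph{finite energy} if $\mm(t)=\sqrt{\vr(t)}\,\zz$ for some $\zz\in L^2(\Omega)$. In that case $(\vr|\uu|^2)(t)$ means $|\mm(t)|^2/\vr(t)$, taken to be $0$ in vacuum. Almost every time has finite energy, and each theorem below includes the assertion that every time does. In each theorem $\vr$ is continuous (Lemma \ref{slices}), so for $\delta_0>0$ the set
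\[
U=\{(x,t)\in Q_T:\ 0<\vr(x,t)<\delta_0\}
\]
is open. A hypothesis on $\pa_t\vr$ or $\na\vr$ in $U$ requires, in particular, that this distribution be a function there.

\begin{theorem}[Equation \eqref{E} on the torus]\label{torus}
Let $(\vr,\uu,P)$ be a weak solution of \eqref{E} with $\Omega=\T^d$. Suppose that, for some $\delta_0>0$,
\begin{gather}
\vr\in L^\infty(0,T;\V^{\frac23,\infty}_{\delta_0}(\T^d)),\qquad
\lim_{\eps\to0}\|\uu\|_{L^3(0,T;\V^{\frac13,3}_\eps(\T^d))}=0,\label{reg}\\
\vr^{-1}\pa_t\vr\in L^3(U).\label{vac}
\end{gather}
Then
\begin{equation}\label{cons}
\int_\Omega(\vr|\uu|^2)(x,t)\,dx=\int_\Omega\vr_0|\uu_0|^2\,dx\qquad\text{for every }t\in[0,T].
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{NNT}. There, in place of \eqref{vac}, it is assumed that
\begin{equation}\label{NNTvac}
\vr^{-1}\in L^{r_1}(Q_T),\qquad \one_{\{\vr\le\delta_0\}}\pa_t\vr\in L^{r_2}(Q_T),\qquad \frac1{r_1}+\frac1{r_2}=\frac13,
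\end{equation}
which implies \eqref{vac} by H\"older's inequality. Unlike \eqref{NNTvac}, condition \eqref{vac} allows a vacuum set of positive measure.
\end{remark}

For a bounded domain, put $\Omega_\delta=\{x\in\Omega:\dist(x,\pa\Omega)>\delta\}$. Near $\pa\Omega$ the distance function is $C^2$, and $n=-\na\dist(\cdot,\pa\Omega)$ extends the outer normal. We write $\langle f\rangle_\kappa=\int_0^T\fint_{\Omega\setminus\Omega_\kappa}f\,dxdt$. The boundary condition $\uu\cdot n=0$ enters only through these averages.

\begin{theorem}[Equation \eqref{E} in a bounded domain]\label{bounded}
Let $(\vr,\uu,P)$ be a weak solution of \eqref{E} in a bounded $C^2$ domain. Suppose that \eqref{vac} holds for some $\delta_0>0$, that for all small $\delta>0$
\begin{equation}\label{regloc}
\vr\in L^\infty(0,T;\V^{\frac23,\infty}_{\delta}(\Omega_{2\delta})),\qquad
\lim_{\eps\to0}\|\uu\|_{L^3(0,T;\V^{\frac13,3}_\eps(\Omega_\delta))}=0,
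\end{equation}
and that
\begin{equation}\label{bdry}
\liminf_{\kappa\to0}\big\langle(|\uu|^2+|P|)\,|\uu\cdot n|\big\rangle_\kappa=0.
\end{equation}
Then \eqref{cons} holds.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{NNT}, which assumes \eqref{NNTvac}, \eqref{regloc} and
\begin{equation}\label{NNTbdry}
\langle|\uu|^3\rangle_\kappa^{2/3}\langle|\uu\cdot n|^3\rangle_\kappa^{1/3}\to0,\qquad
\langle|P|^{3/2}\rangle_\kappa^{2/3}\langle|\uu\cdot n|^3\rangle_\kappa^{1/3}\to0\qquad(\kappa\to0).
\end{equation}
Indeed, \eqref{NNTbdry} implies \eqref{bdry} by H\"older's inequality.
\end{remark}

For \eqref{Ec}, define the pressure potential by $p_2(z)=z\int_1^zp(\ell)\ell^{-2}d\ell$ and $p_2(0)=0$. As in \cite{NNT}, we assume
\begin{equation}\label{law}
p\in C([0,\infty))\cap C^2((0,\infty)),\qquad |p(z)|+|p_2(z)|=O(z)\quad\text{as }z\to0.
\end{equation}

\begin{theorem}[Equation \eqref{Ec} on the torus]\label{toruscom}
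Let $p$ satisfy \eqref{law} and let $(\vr,\uu)$ be a weak solution of \eqref{Ec} with $\Omega=\T^d$. Suppose that, for some $\delta_0>0$, condition \eqref{reg} holds with $\frac13$ in place of $\frac23$, and
\begin{equation}\label{vaccom}
\pa_t\vr\in L^3(U),\qquad\na\vr\in L^\infty(U).
\end{equation}
Then, for every $t\in[0,T]$,
\begin{equation}\label{conscom}
\int_\Omega\Big(\tfrac12\vr|\uu|^2+p_2(\vr)\Big)(x,t)\,dx=\int_\Omega\Big(\tfrac12\vr_0|\uu_0|^2+p_2(\vr_0)\Big)dx.
\end{equation}
\end{theorem}

\begin{theorem}[Equation \eqref{Ec} in a bounded domain]\label{boundedcom}
Let $p$ satisfy \eqref{law} and let $(\vr,\uu)$ be a weak solution of \eqref{Ec} in a bounded $C^2$ domain. Suppose that \eqref{regloc} holds for all small $\delta$ with $\frac13$ in place of $\frac23$, that \eqref{vaccom} holds for some $\delta_0>0$, and that \eqref{bdry} holds. Then \eqref{conscom} holds for every $t\in[0,T]$.
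\end{theorem}

\begin{remark}
These results contain \cite[Theorems 1.5 and 1.7]{NNT}. The boundary hypotheses there are the first limit in \eqref{NNTbdry} and $\langle|\uu\cdot n|\rangle_\kappa\to0$. They imply \eqref{bdry} because $P=p(\vr)$ is bounded. Two further hypotheses made there are not needed: that the $\V^{\frac13,\infty}_\eps$ seminorm of $\vr$ tends to zero with $\eps$, and that the vacuum set has measure zero.
\end{remark}

\noindent\textbf{Organization.} Sections \ref{sec:t}--\ref{sec:bc} prove the four theorems in order. Appendix \ref{app} records the routine facts about time slices that give meaning to the words ``for every $t$''.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We write $f^\eps=f*\omega_\eps$ for mollification in $x$ only, where $\omega_\eps=\eps^{-d}\omega(\cdot/\eps)$, $0\le\omega\in C_c^\infty(B_1)$ and $\int\omega=1$. The parameter $\eps\in(0,1)$ is always taken small enough.
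\item We fix $\theta\in C^\infty(\R;[0,1])$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.
\item Constants $C$ may depend on the solution and, until $\eps$ has been sent to $0$, on the fixed cut-offs. They never depend on $\eps$, $x$ or $t$.
\end{itemize}

\section{Proof of Theorem \ref{torus}}\label{sec:t}

Fix $\varphi\in C^1_c(\Omega)$ and put $K=\supp\varphi$ and $K_T=K\times(0,T)$. On the torus only $\varphi\equiv1$ is needed; we carry $\varphi$ along for the next section. Fix also $\eta\in(0,\delta_0/3)$ and let $\chi(z)=\theta(z/\eta)$. Set $r=\vr^\eps$ and, where $r>0$,
\[
\ww=\frac{(\vr\uu)^\eps}{r},\qquad R=(\vr\uu\otimes\uu)^\eps-r\,\ww\otimes\ww .
\]
By the H\"older continuity of the density,
\begin{equation}\label{osc}
|\vr(y,t)-r(x,t)|\le C\eps^{2/3}\qquad\text{for }x\in K,\ |y-x|\le\eps,\ t\in[0,T].
\end{equation}

\subsection{The energy identity}
The functions $r$ and $(\vr\uu)^\eps$ are smooth in $x$ and absolutely continuous in $t$, so the chain rule applies. On $\{r>0\}$ the mollified equations read
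\begin{equation}\label{moll}
\pa_tr+\ww\cdot\na r=-r\,\di\ww,\qquad r(\pa_t\ww+\ww\cdot\na\ww)+\di R+\na P^\eps=0.
\end{equation}
Define the energy density, its flux, and their approximations by
\begin{equation}\label{eF}
e=\tfrac12\vr|\uu|^2,\quad F=(e+P)\uu,\qquad e_\eps=\tfrac12r|\ww|^2,\quad F_\eps=(e_\eps+P^\eps)\ww+R\ww .
\end{equation}
Multiplying the second equation in \eqref{moll} by $\ww$ and using the first, we get
\begin{equation}\label{favre}
\pa_te_\eps+\di F_\eps=R:\na\ww+P^\eps\,\di\ww .
\end{equation}
Now multiply by $\chi(r)$ and move it inside the derivatives. This adds to the right-hand side $\chi'(r)$ times
\[
e_\eps\pa_tr+F_\eps\cdot\na r=-P^\eps\pa_tr-r(e_\eps+P^\eps)\,\di\ww+R\ww\cdot\na r,
\]
where we used the first equation in \eqref{moll} again. Hence
\begin{equation}\label{identity}
\pa_t\big(\chi(r)e_\eps\big)+\di\big(\chi(r)F_\eps\big)=-P^\eps\chi'(r)\pa_tr+S_\eps,
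\end{equation}
with
\[
S_\eps=R:\na\big(\chi(r)\ww\big)+\big[\chi(r)P^\eps-r\chi'(r)(e_\eps+P^\eps)\big]\di\ww .
\]
Every term in \eqref{identity} is understood to be zero where $r<\eta$. With this convention the identity holds throughout $K_T$.

\subsection{Estimate of $S_\eps$}
All errors are measured by one function,
\[
b(x,t)=\Big(\frac1\eps\fint_{B_\eps(x)}|\uu(y,t)-\uu(x,t)|^3dy\Big)^{1/3}.
\]
By Fubini's theorem and \eqref{reg},
\begin{equation}\label{b}
\|b\|_{L^3(K_T)}\le\|\uu\|_{L^3(0,T;\V_\eps^{\frac13,3}(K))}\to0\qquad\text{as }\eps\to0.
\end{equation}

\begin{lemma}\label{key}
Almost everywhere on $K_T\cap\{r\ge\eta\}$,
\begin{gather}
|\ww-\uu|\le C\eps^{1/3}b,\qquad |R|\le C\eps^{2/3}b^2,\qquad|\na\ww|\le C\eps^{-2/3}b,\label{A}\\
|\na r|\le C\eps^{-1/3},\qquad|\di\ww|\le Cb.\label{B}
\end{gather}
The bounds \eqref{A} use neither \eqref{osc} nor $\di\uu=0$.
\end{lemma}

\begin{proof}
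Fix $(x,t)$ and omit $t$. Since $\vr$ is bounded and $r(x)\ge\eta$, the first bound follows from
\[
r(x)\big(\ww(x)-\uu(x)\big)=\int\vr(y)\big(\uu(y)-\uu(x)\big)\omega_\eps(x-y)\,dy .
\]
Consequently the centred velocity $\vv(y)=\uu(y)-\ww(x)$ satisfies $\big(\fint_{B_\eps(x)}|\vv|^3\big)^{1/3}\le C\eps^{1/3}b(x)$. Expanding the tensor product, and differentiating $r\ww=(\vr\uu)^\eps$, we find at the point $x$
\[
R=\int\vr(y)\,\vv(y)\otimes\vv(y)\,\omega_\eps(x-y)\,dy,\qquad
r\na\ww=\int\vr(y)\,\vv(y)\otimes\na\omega_\eps(x-y)\,dy .
\]
These give the rest of \eqref{A}. Next, $\int\na\omega_\eps=0$, and $\int\vv(y)\cdot\na\omega_\eps(x-y)\,dy=0$ because $\vv$ is divergence free. Therefore
\[
\na r=\int\big(\vr(y)-r(x)\big)\na\omega_\eps(x-y)\,dy,\qquad
r\,\di\ww=\int\big(\vr(y)-r(x)\big)\vv(y)\cdot\na\omega_\eps(x-y)\,dy .
\]
By \eqref{osc}, these are bounded by $C\eps^{2/3}\eps^{-1}$ and $C\eps^{2/3}\eps^{1/3}b\,\eps^{-1}$, which proves \eqref{B}.
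\end{proof}

In particular $|\ww|\le|\uu|+Cb$ where $r\ge\eta$. Inserting the lemma into the definition of $S_\eps$ gives
\[
|S_\eps|\le Cb\,\big(b^2+|\uu|^2+|P^\eps|\big).
\]
The expression in parentheses is bounded in $L^{3/2}(K_T)$, so $S_\eps\to0$ in $L^1(K_T)$ by \eqref{b}.

\subsection{Conclusion}\label{concl}
First let $\eps\to0$. By \eqref{osc}, $r\to\vr$ uniformly on $K\times[0,T]$. The other terms of \eqref{identity} behave as follows.
\begin{itemize}
\item[(a)] By \eqref{A} and \eqref{b}, $\one_{\{r\ge\eta\}}(\ww-\uu)\to0$ in $L^3(K_T)$ and $\one_{\{r\ge\eta\}}R\to0$ in $L^{3/2}(K_T)$. Also $P^\eps\to P$ in $L^{3/2}(K_T)$. Hence
\[
\one_{\{r\ge\eta\}}(e_\eps-e)\to0\ \text{ in }L^{3/2}(K_T),\qquad \one_{\{r\ge\eta\}}(F_\eps-F)\to0\ \text{ in }L^1(K_T).
\]
\item[(b)] If $\chi'(r(x,t))\ne0$, then $\eta\le r(x,t)\le2\eta$, so $\overline{B_\eps(x)}\times\{t\}\subset U$ by \eqref{osc}. Since $\one_U\pa_t\vr\in L^3(Q_T)$,
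\[
\chi'(r)\pa_tr=\chi'(r)(\one_U\pa_t\vr)^\eps\to\chi'(\vr)\one_U\pa_t\vr\quad\text{in }L^3(K_T).
\]
\item[(c)] At a time of finite energy, $\mm^\eps\to\mm$ in $L^2(K)$. Thus $\chi(r)e_\eps=\chi(r)|\mm^\eps|^2/(2r)\to\chi(\vr)e$ in $L^1(K)$.
\end{itemize}
Let $t_1<t_2$ have finite energy. Multiply \eqref{identity} by $\varphi$, integrate over $\Omega\times(t_1,t_2)$ and pass to the limit:
\[
\Big[\int_\Omega\varphi\,\chi(\vr)e\,dx\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_\Omega\chi(\vr)F\cdot\na\varphi\,dxdt
-\int_{t_1}^{t_2}\!\!\int_\Omega\varphi\,\vr\chi'(\vr)\,\one_UP\,\frac{\pa_t\vr}{\vr}\,dxdt .
\]

Now let $\eta\to0$. The function $\vr\chi'(\vr)=(\vr/\eta)\theta'(\vr/\eta)$ is bounded by $2\|\theta'\|_{L^\infty}$ and tends to $0$ pointwise. By \eqref{vac}, $P\pa_t\vr/\vr\in L^1(U)$. Since $e=0$ in vacuum, dominated convergence yields
\begin{equation}\label{local}
\Big[\int_\Omega\varphi\,e\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\one_{\{\vr>0\}}F\cdot\na\varphi\,dxdt .
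\end{equation}
With $\varphi\equiv1$, the energy is the same at all times of finite energy, and in particular at almost all times. By Lemma \ref{slices}(iii), every $t\in[0,T]$ then has finite energy. Taking $t_1=0$ proves \eqref{cons}. \qed

\section{Proof of Theorem \ref{bounded}}\label{sec:b}

The derivation of \eqref{local} used \eqref{reg} only in a neighbourhood of $K$. Under \eqref{regloc} it therefore applies to every $\varphi\in C_c^1(\Omega)$. For small $\kappa$, take $\varphi=\theta(2\dist(\cdot,\pa\Omega)/\kappa)$. Its gradient is parallel to $n$, is bounded by $C/\kappa$, and vanishes in $\Omega_\kappa$. Since $|\Omega\setminus\Omega_\kappa|\le C\kappa$ and
\begin{equation}\label{flux}
|F\cdot n|\le C(|\uu|^2+|P|)\,|\uu\cdot n|,
\end{equation}
the right-hand side of \eqref{local} is at most $C\langle(|\uu|^2+|P|)|\uu\cdot n|\rangle_\kappa$ in absolute value, with $C$ independent of $\kappa$. By \eqref{bdry} it tends to $0$ along a sequence $\kappa\to0$. The left-hand side tends to $[\int_\Omega e\,dx]_{t_1}^{t_2}$ by dominated convergence. Lemma \ref{slices}(iii) finishes the proof as before. \qed

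\section{Proof of Theorem \ref{toruscom}}\label{sec:c}

Keep the notation of Section \ref{sec:t}, now with $P=p(\vr)$ and
\[
e=\tfrac12\vr|\uu|^2+p_2(\vr),\qquad e_\eps=\tfrac12r|\ww|^2+p_2(r).
\]
The fluxes $F$ and $F_\eps$ are defined from these as in \eqref{eF}. Statements \eqref{moll}, \eqref{b} and \eqref{A} are unchanged, and \eqref{osc} holds with $\eps^{1/3}$ in place of $\eps^{2/3}$. Hence (a)--(c) of Section \ref{concl} remain valid.

Since $zp_2'(z)-p_2(z)=p(z)$, the first equation in \eqref{moll} gives $\pa_tp_2(r)+\di(p_2(r)\ww)=-p(r)\di\ww$. Adding this to the kinetic balance \eqref{favre} and multiplying by $\chi(r)$, we obtain
\begin{multline*}
\pa_t\big(\chi(r)e_\eps\big)+\di\big(\chi(r)F_\eps\big)\\
=\chi'(r)\big(e_\eps\pa_tr+F_\eps\cdot\na r\big)+\chi(r)\big[R:\na\ww+(P^\eps-p(r))\di\ww\big].
\end{multline*}
If $r(x)\ge\eta$, then $\vr\ge\eta/2$ on $B_\eps(x)$, and Taylor's formula gives, for $y\in B_\eps(x)$,
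\[
p(\vr(y))=p(r(x))+p'(r(x))\big(\vr(y)-r(x)\big)+O(\eps^{2/3}).
\]
The linear term integrates to zero against $\omega_\eps(x-y)\,dy$, so $|P^\eps-p(r)|\le C\eps^{2/3}$. By \eqref{A}, the last term of the balance is bounded by $C(b^3+b)$ and tends to $0$ in $L^1(K_T)$.

As in (b), $\chi'(r)\na r=\chi'(r)(\one_U\na\vr)^\eps$. By \eqref{vaccom} this converges boundedly almost everywhere to $\chi'(\vr)\one_U\na\vr$. Together with (a)--(c), this gives, for times $t_1<t_2$ of finite energy,
\[
\Big[\int_\Omega\varphi\,\chi(\vr)e\,dx\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_\Omega\Big(\chi(\vr)F\cdot\na\varphi+\varphi\,\vr\chi'(\vr)\,\one_U\frac{e\,\pa_t\vr+F\cdot\na\vr}{\vr}\Big)dxdt .
\]
By \eqref{law}, $|e|\le C\vr(1+|\uu|^2)$ and $|F|\le C\vr(1+|\uu|^3)$. The fraction therefore belongs to $L^1(U)$, by \eqref{vaccom}. Letting $\eta\to0$ gives \eqref{local} again. Take $\varphi\equiv1$. Since $p_2(\vr)$ is bounded, the kinetic energy is essentially bounded in time, so Lemma \ref{slices}(iii) applies and \eqref{conscom} follows. \qed

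\section{Proof of Theorem \ref{boundedcom}}\label{sec:bc}

Section \ref{sec:c} proves \eqref{local} for every $\varphi\in C^1_c(\Omega)$. Compared with Section \ref{sec:b}, the flux has the additional term $p_2(\vr)\uu$, so \eqref{flux} becomes
\[
|F\cdot n|\le C(1+|\uu|^2+|P|)\,|\uu\cdot n|.
\]
The new contribution is also controlled by \eqref{bdry}, because H\"older's inequality gives
\[
\langle|\uu\cdot n|\rangle_\kappa\le T^{2/3}\langle|\uu\cdot n|^3\rangle_\kappa^{1/3}\le T^{2/3}\langle|\uu|^2|\uu\cdot n|\rangle_\kappa^{1/3}.
\]
The choice of $\varphi$ in Section \ref{sec:b} thus shows that $\int_\Omega e\,dx$ is the same at all times of finite energy. Lemma \ref{slices}(iii) then gives \eqref{conscom} for every $t\in[0,T]$. \qed

\appendix
\section{Appendix}\label{app}

On the torus, set $\Omega_\delta=\T^d$.

\begin{lemma}\label{slices}
Consider a weak solution of \eqref{E} or \eqref{Ec} such that, for some $\alpha\in(0,1)$, $\vr\in L^\infty(0,T;\V^{\alpha,\infty}_\delta(\Omega_{2\delta}))$ for all small $\delta>0$.
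\begin{itemize}
\item[(i)] The functions $\vr$ and $\mm$ have representatives in $C([0,T];\mathcal D'(\Omega))$. For $\eps<\delta$, their mollifications belong to $W^{1,1}(0,T;C^1(\overline{\Omega_\delta}))$.
\item[(ii)] This representative of $\vr$ is continuous on $\Omega\times[0,T]$. It is locally $\alpha$-H\"older in $x$, uniformly in $t$.
\item[(iii)] If $\int_\Omega\vr|\uu|^2dx$ is essentially bounded in time, then every $t\in[0,T]$ has finite energy.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the equations, $\pa_t\vr$ and $\pa_t\mm$ are divergences of fields in $L^{3/2}(Q_T)$. Hence $\vr,\mm\in W^{1,3/2}(0,T;W^{-1,3/2}(\Omega))$. Mollification maps $W^{-1,3/2}(\Omega)$ boundedly into $C^1(\overline{\Omega_\delta})$.

(ii) For $\eps<\delta$, the function $\vr^\eps$ is continuous on $\Omega_{2\delta}\times[0,T]$, and $|\vr^\eps-\vr|\le C\eps^\alpha$ almost everywhere there. So $\vr^\eps$ converges uniformly on this set, and its limit is the representative from (i). The H\"older bound extends from almost every point to every point by continuity.

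(iii) Choose $t_k\to t$ with $\mm(t_k)=\sqrt{\vr(t_k)}\,\zz_k$ and $\zz_k$ bounded in $L^2(\Omega)$. Along a subsequence, $\zz_k\rightharpoonup\zz$ in $L^2(\Omega)$. By (ii), $\sqrt{\vr(t_k)}\to\sqrt{\vr(t)}$ locally uniformly. By (i), $\mm(t)=\sqrt{\vr(t)}\,\zz$.
\end{proof}

\end{document}
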